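\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{q}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\P{{\mathcal{P}}}

\begin{document}

\title[Ring isomorphisms]{Ring isomorphisms of properly infinite locally measurable operator algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Mori's theorem that, for von Neumann algebras $M$ and $N$ of type II$_\infty$, each ring isomorphism $LS(M)\to LS(N)$ is a real $^*$-isomorphism up to similarity.
One maximality argument reduces the problem to the classical case of bounded operators.
The proof does not use the type II$_1$ theorem of Ayupov--Kudaybergenov, and it treats the types I$_\infty$, II$_\infty$ and III at once.
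\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
The projections of a von Neumann algebra $M$ form a lattice $\P(M)$, and the operators that are locally measurable with respect to $M$ form a $^*$-algebra $LS(M)$.
Von Neumann \cite{N} found that, for type II$_1$ factors, isomorphisms of these lattices correspond to isomorphisms of these rings.
Mori \cite[Theorem A]{M1} extended the correspondence to all von Neumann algebras with no summand of type I$_1$ or I$_2$.
The study of projection lattices thus leads to the following problem.

\begin{q}
Does every ring isomorphism $LS(M)\to LS(N)$ come from a real $^*$-isomorphism $M\to N$ and an inner automorphism of $LS(N)$?
\end{q}

Discontinuous automorphisms of the field $\mathbb{C}$ show that the answer is negative in finite type I.
It is affirmative in all other types.
This was proved by Mori for types I$_\infty$ and III \cite[Theorem B]{M1}, by Ayupov and Kudaybergenov for type II$_1$ \cite[Theorem 1.4]{AK}, and finally by Mori for type II$_\infty$ \cite[Theorem 1.2]{M2}.
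Our aim is a simpler proof of the last result.
We obtain it in the following form, which also contains the first.
No separability or countable decomposability is assumed.

\begin{theorem}\label{main}
Let $\Psi\colon LS(M)\to LS(N)$ be a ring isomorphism, where $M$ and $N$ are von Neumann algebras and $M$ is properly infinite (for instance, of type II$_\infty$).
Then
\[
\Psi(x)=y\psi(x)y^{-1},\qquad x\in LS(M),
\]
for some invertible $y\in LS(N)$ and some real $^*$-isomorphism $\psi\colon M\to N$, extended canonically to a real $^*$-isomorphism of $LS(M)$ onto $LS(N)$.
\end{theorem}

The proof in \cite{M2} passes to algebras of the form $M_0\mathbin{\overline{\otimes}}B(H)$ and applies the theorem of \cite{AK} to a finite corner.
It then assembles an unbounded intertwining operator, shows that this operator is closable, and uses the geometry of pairs of projections to show that the closure and its inverse are locally measurable.
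The theorem of \cite{AK} in turn requires separate proofs of real-linearity and of continuity in measure.

None of these steps is needed here.
We find an isometry $v\in M$ such that conjugation by $\lvert\Psi(v)\rvert$ makes $\Psi$ norm bounded on each of countably many central summands of $M$.
The operator $\lvert\Psi(v)\rvert$ belongs to $LS(N)$ from the start, and it is invertible because $\Psi(v^*)\Psi(v)=1$.
Apart from comparison of projections and the basic properties of $LS(M)$, the only result we use is Okayasu's description \cite{O} of algebra isomorphisms between von Neumann algebras, which was already an ingredient of \cite{M1}.

The isometry is obtained by collecting a maximal orthogonal family of contractions on which $\Psi$ is large, so that $\Psi$ is bounded on the corner that is left over.
This device is adapted from the maximal $\lambda$-systems that Ber, Chilin and Sukochev introduced for derivations \cite[Section 3]{BCS}.
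The closest argument for ring isomorphisms is in \cite[Section 5]{AK}; in particular, the way we arrange orthogonality in $N$ goes back to \cite[Lemma 5.1]{AK}.
Both papers work with maps already known to be continuous in measure.
Our point is that no continuity is needed in the properly infinite case.
We carry out the construction in infinitely many orthogonal corners equivalent to $1$, with larger and larger thresholds.
The local measurability of a single operator then shows that, locally on the center, one of these corners has lost only a finite projection.

\section{Preliminaries}
For projections $p,q$ in a von Neumann algebra $M$, we write $p\sim q$ for Murray--von Neumann equivalence, $p\prec q$ if $p$ is equivalent to a subprojection of $q$, and $p^\perp:=1-p$.
A \emph{central partition} is a sequence of mutually orthogonal central projections, possibly zero, with sum $1$.

We take the comparison theory of \cite[Chapter 6]{KR} for granted.
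In particular, the join of two finite projections is finite, and Kaplansky's formula gives
\begin{equation}\label{kap}
p\wedge q^\perp=0\ \Longrightarrow\ p\prec q.
\end{equation}
We also need the following standard fact for projections $p\leq e$:
\begin{equation}\label{cofinite}
e\text{ is properly infinite and }e-p\text{ is finite}\ \Longrightarrow\ p\sim e.
\end{equation}
Indeed, if $z$ is a central projection and $zp$ is finite, then $ze$ is finite and hence zero.
So $p$ is properly infinite, and the comparison theorem gives $e-p\prec p$.
Halving $p$, we get $e=p+(e-p)\prec p$, whence $e\sim p$.

\subsection{Locally measurable operators}\label{LS}
A closed densely defined operator $x$ affiliated with $M$ is \emph{measurable} if $\chi_{(\lambda,\infty)}(\lvert x\rvert)$ is finite for some $\lambda>0$.
It is \emph{locally measurable} if there are central projections $c_k\nearrow1$ such that every $xc_k$ is measurable.
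With the closures of the usual sum and product, the locally measurable operators form the $^*$-algebra $LS(M)\supset M$; see \cite{Se,Y}.
All our computations take place in such algebras.
For a central partition $(z_n)$, the definition gives $LS(M)=\prod_n LS(Mz_n)$.
When we write $\lVert x\rVert\leq\lambda$, it is part of the assertion that $x$ is bounded.

Let $l(x)$ and $r(x)$ be the left and right support projections of $x\in LS(M)$, and put $s(x):=l(x)\vee r(x)$.
The polar decomposition $x=u\lvert x\rvert$ has $u\in M$ and $\lvert x\rvert\in LS(M)$, so $l(x)\sim r(x)$.
We record three elementary properties of $x$.
\begin{itemize}
\item[(a)] For $\lambda>0$ there is $b\in M$ with $\lVert b\rVert\leq1/\lambda$ and $bx=\chi_{(\lambda,\infty)}(\lvert x\rvert)$.
\item[(b)] For $x'\in LS(M)$, we have $xx'=0$ if and only if $r(x)\perp l(x')$.
\item[(c)] There is a central partition $(z_n)_{n\geq1}$ such that every $z_n\chi_{(n,\infty)}(\lvert x\rvert)$ is finite.
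\end{itemize}
For (a), take $b=F(\lvert x\rvert)u^*$, where $F(t)=1/t$ for $t>\lambda$ and $F(t)=0$ otherwise.
If $xx'=0$, then (a), applied to $x$ and ${x'}^*$, gives $\chi_{(\lambda,\infty)}(\lvert x\rvert)\chi_{(\lambda,\infty)}(\lvert {x'}^*\rvert)=0$.
Letting $\lambda\to0$ proves the nontrivial half of (b).
For (c), let $d_n$ be the largest central projection for which $d_n\chi_{(n,\infty)}(\lvert x\rvert)$ is finite.
Local measurability gives $d_n\nearrow1$, and we put $z_n=d_n-d_{n-1}$ with $d_0=0$.

\subsection{Isomorphisms}
A \emph{ring isomorphism} is an additive and multiplicative bijection.
It is a \emph{real $^*$-isomorphism} if it is moreover real-linear and preserves adjoints.
A real $^*$-isomorphism $M\to N$ of von Neumann algebras is the direct sum of a linear and a conjugate-linear $^*$-isomorphism, so it extends canonically to a real $^*$-isomorphism $LS(M)\to LS(N)$.
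The classical result that we need is the following.

\begin{theorem}[{Okayasu \cite[Theorem I]{O}, see also \cite{O2}}]\label{okayasu}
Let $\theta\colon M\to N$ be a complex-linear ring isomorphism of von Neumann algebras.
Then there are a complex-linear $^*$-isomorphism $\psi\colon M\to N$ and an invertible element $y$ of $N$ with $\theta(a)=y\psi(a)y^{-1}$ for all $a\in M$.
\end{theorem}

\subsection{The induced map on projections}
From now on, $\Psi\colon LS(M)\to LS(N)$ is a ring isomorphism and
\[
\Phi(p):=l(\Psi(p)),\qquad p\in\P(M).
\]
This is the lattice isomorphism of \cite[Proposition 3.1]{M1}.
We prove the few algebraic facts about it that will be used.

\begin{lemma}\label{phi}
Let $x\in LS(M)$ and $p\in\P(M)$.
\begin{enumerate}
\item $\Phi\colon\P(M)\to\P(N)$ is an order isomorphism, and $\Phi(l(x))=l(\Psi(x))$.
\item $\Psi(x)\Phi(p)=\Psi(xp)\Phi(p)$.
\item If $z$ is a central projection, then so is $\Psi(z)$, and $\Phi(zp)=\Psi(z)\Phi(p)$.
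\item If $\Phi(p)$ is finite, then so is $p$.
\item There is a projection $p'\sim p$ such that $\Phi(q)\perp\Phi(p)$ for every projection $q\perp p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (b), $l(x)\leq l(x')$ holds exactly when every left annihilator of $x'$ in $LS(M)$ also annihilates $x$.
This condition involves only the ring structure, so $l(x)\mapsto l(\Psi(x))$ is a well-defined order isomorphism.

(2) Since $\Psi(xp^\perp)\Psi(p)=0$, (b) gives $\Psi(xp^\perp)\Phi(p)=0$.

(3) The element $\Psi(z)$ is central, so $\Psi(z)=\Phi(z)\Psi(z)=\Psi(z)\Phi(z)=\Phi(z)$, by (2) with $x=1$.
Hence $\Phi(zp)=l(\Psi(z)\Psi(p))=\Psi(z)\Phi(p)$.

(4) Suppose $v^*v=p$ and $vv^*=q\leq p$, and put $a:=\Psi(v)\Phi(p)$.
From $\Psi(v^*)a=\Phi(p)$ we get $r(a)=\Phi(p)$, and from $a\Psi(p)=\Psi(v)$ we get $l(a)=\Phi(q)$.
Thus $\Phi(p)\sim\Phi(q)\leq\Phi(p)$, which forces $q=p$.

(5) Put $a:=\Psi^{-1}(\Phi(p))$ and $p':=r(a)$.
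By (1), $p=l(a)\sim p'$.
If $q\perp p'$, then $\Phi(p)\Psi(q)=\Psi(aq)=0$, so $\Phi(p)\perp\Phi(q)$.
\end{proof}

By (1) and (3), both $\Psi$ and $\Psi^{-1}$ carry central partitions to central partitions.

\section{Proof of the main theorem}

\subsection{Reduction to a norm estimate}
We first observe that it is enough to make $\Psi$ bounded on central summands.

\begin{proposition}\label{bounded}
Suppose that $M$ has a central partition $(z_n)$ such that $\Psi$ maps the unit ball of each $Mz_n$ into a norm bounded subset of $N$.
Then $\Psi$ has the form stated in Theorem \ref{main}.
\end{proposition}
\begin{proof}
Since $LS(M)=\prod_nLS(Mz_n)$ and $LS(N)=\prod_nLS(N\Psi(z_n))$, we may treat the summands separately and take direct sums afterwards.
So assume that $\lVert\Psi(a)\rVert\leq C$ for all contractions $a\in M$.
Being additive, $\Psi$ is $\mathbb{Q}$-linear.
Hence $\lVert\Psi(a)\rVert\leq C\lVert a\rVert$ for $a\in M$, and $\Psi|_M$ is real-linear by continuity.

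We check that $\Psi(M)=N$.
Let $x\in LS(M)$ satisfy $\Psi(x)\in N$.
By (a), the idempotent $\Psi(\chi_{(\lambda,\infty)}(\lvert x\rvert))=\Psi(b)\Psi(x)$ has norm at most $C\lVert\Psi(x)\rVert/\lambda$.
It therefore vanishes for large $\lambda$, and so $x\in M$.

We now proceed as in \cite[Lemma 2.1]{M1}.
The element $\Psi(i1)$ is central in $N$ and has square $-1$, so it equals $iw-iw^\perp$ for a central projection $w$.
Replacing $Nw^\perp$ by its complex conjugate von Neumann algebra leaves the real $^*$-algebra $N$ unchanged and makes $\Psi|_M$ complex-linear.
Theorem \ref{okayasu} thus gives a real $^*$-isomorphism $\psi\colon M\to N$ and an invertible $y\in N$ such that $\Psi=y\psi(\cdot)y^{-1}$ on $M$.
The two ring isomorphisms then agree on $LS(M)$, because each $x\in LS(M)$ equals $(xd)d^{-1}$, where $d:=(1+\lvert x\rvert)^{-1}$ and $xd$ belong to $M$.
\end{proof}

\subsection{A corner on which $\Psi$ is bounded}
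Let $\lambda>0$.
Call a contraction $x\in M$ \emph{$\lambda$-expanding} if there is $b\in N$ with
\begin{equation}\label{expand}
\lVert b\rVert\leq1/\lambda,\qquad b\,\Psi(x)\,\Phi(r(x))=\Phi(r(x)).
\end{equation}
This is an algebraic way of saying that $\Psi(x)$ is bounded below by $\lambda$ on the range of $\Phi(r(x))$.
The case $x=0$ is allowed.

\begin{lemma}\label{corner}
For $e\in\P(M)$ and $\lambda>0$, there are a $\lambda$-expanding contraction $x\in eMe$ and a projection $p\leq e$ such that:
\begin{itemize}
\item[(i)] if $z$ is a central projection and $z\,r(x)$ is finite, then $z(e-p)$ is finite;
\item[(ii)] $\lVert\Psi(a)\Phi(p)\rVert\leq\lambda$ for every contraction $a\in pMp$.
\end{itemize}
\end{lemma}
\begin{proof}
By Zorn's lemma, choose a maximal (possibly empty) family $(x_i)$ of nonzero $\lambda$-expanding contractions in $eMe$ with
\[
s(x_i)\perp s(x_j)\quad\text{and}\quad\Phi(s(x_i))\perp\Phi(s(x_j))\qquad(i\neq j).
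\]
Put $f_i:=\Phi(r(x_i))$, and let $b_i$ satisfy \eqref{expand} for $x_i$.
We may replace $b_i$ by $f_ib_i\Phi(l(x_i))$.
Then the $x_i$ lie in mutually orthogonal corners of $M$, and the $b_i$ lie in mutually orthogonal corners of $N$.
So $x:=\sum_ix_i$ and $b:=\sum_ib_i$ converge strongly, with $\lVert x\rVert\leq1$ and $\lVert b\rVert\leq1/\lambda$.
Since $x\,r(x_i)=x_i$ and $b\,\Phi(l(x_i))=b_i$, Lemma \ref{phi} (1) and (2) give
\[
b\Psi(x)f_i=b\Psi(x_i)f_i=b_i\Psi(x_i)f_i=f_i.
\]
Thus the right support of $b\Psi(x)-1$ is orthogonal to $\bigvee_if_i=\Phi(\bigvee_ir(x_i))=\Phi(r(x))$, and $x$ is $\lambda$-expanding.

Put $c:=s(x)=\sum_is(x_i)$, take $c'\sim c$ as in Lemma \ref{phi} (5), and define
\[
p:=e\wedge(c\vee c')^\perp.
\]
Then $p\perp c$ and $\Phi(p)\perp\Phi(c)$, while $e-p\prec c\vee c'$ by \eqref{kap}.
If $z\,r(x)$ is finite, then so are, successively, $z\,l(x)$, $zc$, $zc'$ and $z(c\vee c')$.
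This proves (i).

Suppose that (ii) fails for a contraction $a\in pMp$.
Then
\[
f:=\chi_{(\lambda,\infty)}(\lvert\Psi(a)\Phi(p)\rvert)
\]
is a nonzero subprojection of $\Phi(p)$, so $f=\Phi(g)$ for a projection $g\leq p$.
By (a), there is $b'\in N$ with $\lVert b'\rVert\leq1/\lambda$ and $b'\Psi(a)\Phi(p)=f$.
Lemma \ref{phi} (2) yields
\[
b'\Psi(ag)f=b'\Psi(a)f=f.
\]
Hence $ag\neq0$, and $ag$ is $\lambda$-expanding because $\Phi(r(ag))\leq f$.
Since $s(ag)\leq p$, we could add $ag$ to the family $(x_i)$, contrary to maximality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
As $M$ is properly infinite, it contains mutually orthogonal projections $e_n\sim1$, $n\geq1$.
Apply Lemma \ref{corner} with $e=e_n$ and $\lambda=n+1$ to obtain $x_n\in e_nMe_n$ and $p_n\leq e_n$.
The strong sum $x:=\sum_nx_n$ is a contraction in $M$.
Put
\[
k_n:=\chi_{(n,\infty)}(\lvert\Psi(x)\rvert).
\]
Since $\Psi(x)$ is locally measurable, (c) provides a central partition $(w_n)$ of $N$ such that every $w_nk_n$ is finite.
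The projections $z_n:=\Psi^{-1}(w_n)$ form a central partition of $M$.

\begin{claim}
The projection $p:=\sum_nz_np_n$ is equivalent to $1$.
\end{claim}
\begin{proof}
Put $f_n:=\Phi(r(x_n))$.
Lemma \ref{phi} (2) gives $\Psi(x)f_n=\Psi(x_n)f_n$.
So by \eqref{expand} there is $b_n\in N$ with $\lVert b_n\rVert\leq1/(n+1)$ and $b_n\Psi(x)f_n=f_n$.
The projection $g:=f_n\wedge k_n^\perp$ satisfies
\[
\lVert g\rVert=\lVert b_n\Psi(x)k_n^\perp g\rVert\leq\frac{n}{n+1}<1.
\]
Thus $g=0$, and $f_n\prec k_n$ by \eqref{kap}.
Consequently $\Phi(z_nr(x_n))=w_nf_n$ is finite.
By Lemma \ref{phi} (4), $z_nr(x_n)$ is finite, and by Lemma \ref{corner} (i), so is $z_n(e_n-p_n)$.
The projection $z_ne_n\sim z_n$ is properly infinite or zero, so \eqref{cofinite} gives $z_np_n\sim z_n$.
Now sum over $n$.
\end{proof}

Choose $v\in M$ with $v^*v=1$ and $vv^*=p$.
Let $\Psi(v)=uh$ be the polar decomposition, so that $h=\lvert\Psi(v)\rvert=u^*\Psi(v)$ and $uu^*=\Phi(p)$.

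\begin{claim}
The operator $h$ is invertible in $LS(N)$, and $\lVert h\Psi(a)h^{-1}\rVert\leq n+1$ for every contraction $a\in Mz_n$.
\end{claim}
\begin{proof}
We have $\Psi(v^*)uh=\Psi(v^*v)=1$.
Being self-adjoint and left invertible, $h$ is invertible, with $h^{-1}=\Psi(v^*)u$.
Since $z_np=z_np_n$, the contraction $vav^*$ lies in $p_nMp_nz_n$, and Lemma \ref{phi} (3) gives $w_nu=w_n\Phi(p)u=\Phi(p_n)w_nu$.
Therefore
\[
h\Psi(a)h^{-1}=u^*\Psi(vav^*)u=u^*\Psi(vav^*)w_nu=u^*\,\Psi(vav^*)\Phi(p_n)\,w_nu,
\]
and the estimate follows from Lemma \ref{corner} (ii).
\end{proof}

Proposition \ref{bounded} now applies to the ring isomorphism $h\Psi(\cdot)h^{-1}$.
It gives a real $^*$-isomorphism $\psi\colon M\to N$ and an invertible $y_1\in LS(N)$ with $h\Psi(\cdot)h^{-1}=y_1\psi(\cdot)y_1^{-1}$ on $LS(M)$.
Theorem \ref{main} follows with $y:=h^{-1}y_1$.
\qed

\section{Remarks}
The proof locates the unboundedness of $y$.
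The operator $y_1$ is a direct sum of invertible elements of the algebras $Nw_n$.
Up to such a factor, $y$ is therefore $\lvert\Psi(v)\rvert^{-1}$ for a single isometry $v\in M$.

The two general statements deduced in \cite[Theorems 1.3 and 1.4]{M2} follow from Theorem \ref{main} as they do there, and the type II$_1$ theorem is now needed only on the finite summand.
Suppose that neither $M$ nor $N$ has a finite type I summand, and let $\Psi\colon LS(M)\to LS(N)$ be a ring isomorphism.
Let $z$ be the largest finite central projection of $M$.
By Lemma \ref{phi} (4) for $\Psi^{-1}$, the projection $\Psi(z)$ is finite, so $Mz$ and $N\Psi(z)$ are of type II$_1$ or zero.
According to \cite[Theorem 1.4]{AK}, the conclusion of Theorem \ref{main} holds for any two algebras of type II$_1$.
Using this on $Mz$ and Theorem \ref{main} on $Mz^\perp$, we again get $\Psi=y\psi(\cdot)y^{-1}$.
Finally, by \cite[Theorem A]{M1}, every lattice isomorphism $\P(M)\to\P(N)$ between such algebras is of the form $p\mapsto l(\Psi(p))$ for a ring isomorphism $\Psi\colon LS(M)\to LS(N)$.
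It is therefore of the form $p\mapsto l(y\psi(p))$.

\end{document}
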